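# Exactly solvable dilute oriented loop models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vernier, Jacobsen and Saleur argued, from a field-theory analogy and numerical data, that dilute loops of weight $n$ on the oriented square lattice have a critical line in the dilute ${\rm O}(2n)$ class. We give weights for which this equivalence is an exact identity at finite size. They are staggered on the square lattice and uniform on the oriented kagome lattice. More generally, if a left turn has weight $u$, the model is exactly the honeycomb ${\rm O}(N)$ model with $N=n(u^z+u^{-z})$, where $z=4$ or $3$ respectively. The ${\rm O}(2n)$ class is therefore the endpoint of a line of universality classes with the same ${\rm U}(n)$ symmetry. We obtain the critical weights in closed form and decompose the open transfer matrix in every parity sector, with multiplicities generated by the little Schröder numbers. The ${\rm SU}(n+1)$ point also extends to a line. For the uniform model at $n=1$, a Coulomb gas calculation gives the watermelon exponents of all parity sectors.

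## 1. Introduction

The critical behaviour of a two-dimensional loop gas depends on the loop weight $n$, and also on the constraints that the lattice imposes. A basic example is the oriented square lattice. Colour the faces as a checkerboard, call the black faces *plaquettes*, and direct the edges anticlockwise around each plaquette. A strand that follows the arrows cannot go straight. It either turns left and stays on its plaquette, or turns right and moves to a neighbouring one. The same description applies to the kagome lattice, with the triangles as plaquettes. We write $z$ for the number of corners of a plaquette, so $z=4$ or $3$.

Completely packed loops on the oriented square lattice have a well-studied unitary symmetry [1–3]. They can be diluted without breaking ${\rm U}(n)$. Each edge is then used at most once, each loop has weight $n$, and the vertex weights are

$$
\begin{array}{c|c|c|c|c}
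\text{empty}&\text{one left turn}&\text{one right turn}&\text{two left turns}&\text{two right turns}\\ \hline
1&K_{\rm L}&K_{\rm R}&K_{\rm L}^2\tau_{\rm L}&K_{\rm R}^2\tau_{\rm R}
\end{array}\tag{1}
$$

Earlier work concerns the *uniform model*, which has $K_{\rm L}=K_{\rm R}=K$ and $\tau_{\rm L}=\tau_{\rm R}=\tau$ at every vertex of the square lattice. Blöte and Nienhuis [4] mapped the point $(K,\tau)=(\frac12,2)$ onto completely packed loops of weight $n+1$. Vernier, Jacobsen and Saleur [5] classified the sectors of the transfer matrix. They proposed that for $-1\le n<1$ the critical line ending at this ${\rm SU}(n+1)$ point is in the dilute ${\rm O}(2n)$ class. Their evidence was an analogy between sigma models, together with numerical bulk exponents. Fu, Guo and Blöte [6] obtained further numerical support. The boundary exponents remained a conjecture, and most exponents at $n=1$ were left undetermined. To our knowledge, no exact ${\rm O}(2n)$ point of the weights (1) has been found for generic $n$.

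We construct such a point here, as one member of a solvable family whose effective loop weight varies continuously at fixed $n$. On the square lattice the construction needs staggered weights that distinguish left from right. It does not solve the uniform model at generic $n$.

The method builds on two known devices. One is the distribution of a loop weight over turning angles, due to Baxter, Kelland and Wu [7]. The other is the summation over small faces, as in Batchelor's treatment of the 3-12 lattice [8]. At $n=1$ our kagome model is a six-vertex model, and our identity is then essentially the one used by Nienhuis [9] to locate the honeycomb critical point. The new observation is that it holds at the level of connectivities, and hence for arbitrary $n$.

Section 2 proves the equivalence and derives its consequences for the transfer matrix, with open and periodic boundary conditions. Section 3 treats the critical points and ends with the uniform model at $n=1$. A circumflex marks quantities of the honeycomb model.

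## 2. Transfer matrix and enlarged symmetry

### 2.1. Mapping onto the honeycomb lattice

Regard each plaquette as a *site*, and each corner shared by two plaquettes as a *bond*. On the kagome lattice the bonds form a honeycomb lattice, and we declare them all open. On the square lattice the sites are the points $(k,l)\in\mathbb Z^2$. We close the bond from $(k,l)$ to $(k+1,l)$ whenever $k+l$ is odd, which concerns one vertex in four. The open bonds then form a brick wall, which is again a honeycomb lattice.

In both cases we choose

$$
K_{\rm L}=u,\qquad \tau_{\rm L}=1,\qquad \tau_{\rm R}=0,\qquad
K_{\rm R}=\begin{cases}t&\text{on open bonds},\\0&\text{on closed bonds},\end{cases}\tag{2}
$$

with $u,t>0$, $n$ real and $1+nu^z\ne0$. Let $\Lambda$ be a finite set of plaquettes in the plane. At an unshared corner only a left turn is possible, and it has weight $u$.

Call a right turn a *transfer*. We first sum over all configurations with a given set of directed transfers.

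Since $\tau_{\rm R}=0$, a vertex with a transfer carries no other strand, and has weight $t$. Since $\tau_{\rm L}=1$, a vertex without a transfer has weight $u^{\epsilon}u^{\epsilon'}$, where $\epsilon,\epsilon'\in\{0,1\}$ record whether a strand rounds that corner in each of the two plaquettes. Once the transfers are fixed, the plaquettes can therefore be summed independently.

A plaquette without transfers is either empty or surrounded by its own small loop. It contributes $1+nu^z$.

In any other plaquette the occupied edges form disjoint arcs, each running from an entrance corner to an exit corner. No corner can be both, so two arcs would need four open bonds. Only three are available, and hence there is exactly one arc. Conversely, any two distinct open corners can serve as entrance and exit, and they determine the arc.

The allowed sets of transfers are thus exactly the sets of disjoint directed loops on the honeycomb lattice. Every such loop can occur in *both* directions, and each corresponds to one loop of the original model.

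Suppose the exit lies $m$ corners after the entrance, with $1\le m\le z-1$. The arc makes $m-1$ left turns, while the honeycomb path turns at this site through the angle $\omega=2\pi m/z-\pi$. For $z=4$ we measure angles on the brick wall. The weight of the arc is

$$
u^{m-1}=u^{z/2-1}\,u^{z\omega/2\pi}.\tag{3}
$$

A simple closed curve in the plane turns through $\pm2\pi$. The two directions of a honeycomb loop through $\ell$ sites therefore have total weight $n(tu^{z/2-1})^\ell(u^z+u^{-z})$.

Extracting a factor $1+nu^z$ from every plaquette gives our main identity,

$$
Z=(1+nu^z)^{|\Lambda|}\sum_{\text{honeycomb loop configurations}}\hat K^{\#\text{visited sites}}\,N^{\#\text{loops}},\tag{4}
$$

where

$$
\boxed{\;N=n\,(u^z+u^{-z}),\qquad \hat K=\frac{t\,u^{z/2-1}}{1+nu^z}\;}\tag{5}
$$

The sum in (4) is the partition function of the honeycomb ${\rm O}(N)$ model. At $u=1$ we have $N=2n$.

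The identity holds separately for each honeycomb configuration. For $n>0$ it is thus an identity between probability measures, and the oriented model can be sampled in three steps:

1. Sample the honeycomb ${\rm O}(N)$ model.
2. Direct each loop independently, anticlockwise with probability $u^z/(u^z+u^{-z})$, and replace it by the corresponding arcs.
3. Surround each unvisited plaquette independently with probability $nu^z/(1+nu^z)$.

Strands that enter and leave $\Lambda$ through open bonds are treated in the same way. By (3), each acquires a factor $u^{zW/2\pi}$, where $W$ is its total turning angle. In a simply connected domain $W$ is fixed by the endpoints.

### 2.2. The algebra

Take a vertical strip of the square lattice, $L$ plaquettes wide. A horizontal cut meets $2L$ edges of alternating direction, called even (e) and odd (o).

We recall the standard modules $\mathcal V_j(\mu)$ of [5]. In a basis state, each edge is empty, is the end of an arc, or carries one of $j$ through-lines. Arcs join edges of opposite parity, and nothing crosses. The word $\mu=\mu_1\cdots\mu_j$ lists the parities of the through-lines, or equivalently their directions. Diagrams act by gluing, with weight $n$ per closed loop. The result is zero if occupations do not match or if two through-lines are joined.

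Let $X$ be the row of vertices on vertical bonds. Let $Y_1,Y_2$ be the two kinds of rows on horizontal bonds, including the boundary corners. The transfer matrix is

$$
T=Y_2XY_1X.
$$

Define $\mathcal U_j(\mu)$ in the same way as $\mathcal V_j(\mu)$, but on $L$ points that accept either direction. Each arc now has two possible orientations, and directions must match on gluing.

Then $X=BA$, where $A:\mathcal V_j(\mu)\to\mathcal U_j(\mu)$ merges the two upper edges of each plaquette into one point by the following rules:

- Two empty edges give an empty point, with weight $1$.
- Two occupied edges are joined and give an empty point, with weight $u$.
- A single strand continues, with weight $\sqrt t$.

The map $B$ consists of the same diagrams reflected in the horizontal axis. The product $BA$ gives the weights $1,u,u,u^2,t,t$ to the six allowed vertices, as required by (2). Cyclically permuting the factors yields

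$$
\det_{\mathcal V_j(\mu)}(1-\lambda T)=\det_{\mathcal U_j(\mu)}(1-\lambda T'),\qquad T'=(AY_2B)(AY_1B).\tag{6}
$$

Now let $D$ be a diagram of the ordinary, unoriented dilute Temperley–Lieb algebra ${\rm dTL}_L(N)$, drawn with its strands vertical at their ends. Set

$$
\Phi(D)=\sum_{\text{orientations }\vec D\text{ of }D}u^{2W(\vec D)/\pi}\,\vec D,\tag{7}
$$

where $W(\vec D)$ is the total turning angle of the strands.

In $\Phi(D)\Phi(D')$ only matching orientations survive, and turning angles add. Each open strand of the glued diagram is summed over its two directions. Each closed loop gives $n(u^4+u^{-4})=N$. Hence $\Phi(D)\Phi(D')=\Phi(DD')$, so $\Phi$ makes $\mathcal U_j(\mu)$ a module over ${\rm dTL}_L(N)$.

Each factor $AY_kB$ is a sum over one complete row of plaquettes. The calculation of section 2.1 therefore gives

$$
T'=(1+nu^4)^{2L}\,\Phi(\hat T),\tag{8}
$$

where $\hat T\in{\rm dTL}_L(N)$ is the two-row honeycomb transfer matrix with monomer weight $\hat K$.

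### 2.3. Combinatorics and branching rules

Suppose first that $N=q+q^{-1}$, with $q$ not a root of unity. Then ${\rm dTL}_L(N)$ is semisimple, and its simple modules are the standard modules $\hat{\mathcal V}_p$ with $p=0,\dots,L$ through-lines [10]. We find their multiplicities in $\mathcal U_j(\mu)$ by comparing traces.

Let $\pi_p$ be the diagram with vertical strands on the first $p$ points and all other points empty. Its trace counts the basis states in which exactly those $p$ points are occupied.

On $\hat{\mathcal V}_j$, call this number $\nu(p,j)$. It vanishes unless $p=j+2k$ with $k\ge0$. The through-lines separate the other occupied points into $j+1$ intervals, each carrying a non-crossing pairing. Therefore

$$
\sum_{k\ge0}\nu(j+2k,j)\,y^k=C(y)^{j+1},\qquad C(y)=\frac{1-\sqrt{1-4y}}{2y}.\tag{9}
$$

On $\mathcal U_j(\mu)$ each of the $k$ arcs has two orientations, so the trace is $2^k\nu(j+2k,j)$.

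The matrix $\nu$ is triangular with unit diagonal, so these traces determine the multiplicities. Only the modules $\hat{\mathcal V}_{j+2r}$ occur, and their multiplicities $m_{j,r}$ satisfy

$$
2^k\,\nu(j+2k,j)=\sum_{r=0}^k m_{j,r}\,\nu(j+2k,j+2r).\tag{10}
$$

These equations involve neither $L$ nor $\mu$. Multiplying by $y^k$ and summing gives

$$
C(2y)^{j+1}=C(y)^{j+1}\sum_{r\ge0}m_{j,r}\,w^r,\qquad w=yC(y)^2.
$$

The Catalan equation $C=1+yC^2$ implies $C(y)=1+w$ and $y=w/(1+w)^2$. Substituting into (9), we find

$$
\sum_{r\ge0}m_{j,r}w^r=S(w)^{j+1},\qquad
S(w)=\frac{1+w-\sqrt{1-6w+w^2}}{4w}=1+w+3w^2+11w^3+\cdots.\tag{11}
$$

The coefficients of $S$ are the little Schröder numbers.

Combining (6), (8) and (11) gives the complete non-zero spectrum:

$$
\boxed{\;\det_{\mathcal V_j(\mu)}(1-\lambda T)=\prod_{\substack{r\ge0\\ j+2r\le L}}\Big[\det_{\hat{\mathcal V}_{j+2r}}\big(1-\lambda(1+nu^4)^{2L}\hat T\big)\Big]^{m_{j,r}}\;}\tag{12}
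$$

Both sides are continuous in $n$, so the restriction on $q$ can be dropped. For $j\le L$, all $2^j$ parity sectors thus have the same non-zero spectrum, at every size and also away from criticality. For $j>L$ the product is empty.

As an example take $L=2$, where $\mathcal V_0$ has dimension 7. By (12) it has at most three non-zero eigenvalues. Two come from $\hat{\mathcal V}_0$, and the third comes from $\hat{\mathcal V}_2$ and equals $(tu)^4$. This is also the only non-zero eigenvalue in each of the sectors eo, oe, ee and oo. Indeed, each of the two through-lines must make one right and one left turn per row of plaquettes.

### 2.4. The centraliser

The branching rule can be checked against the degeneracies found in [5]. There, $\mathcal V_j(\mu)$ occurs in the ${\rm U}(n)$ chain with multiplicity

$$
D_j(\mu)=\prod_i U_{k_i}(n/2),
$$

where the $k_i$ are the lengths of the maximal alternating blocks of $\mu$, and $U_k$ is the Chebyshev polynomial of the second kind.

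A non-empty word is determined by its first letter and its block lengths. With $F=\sum_{k\ge1}U_k(n/2)v^k=(1-nv+v^2)^{-1}-1$, this gives

$$
\sum_{j,\mu}D_j(\mu)\,v^j=1+\frac{2F}{1-F}=\frac1{1-2nv+2v^2}.
$$

By (11), the total multiplicity of $\hat{\mathcal V}_p$ is the coefficient of $v^p$ in

$$
\frac{S}{1-2nvS+2v^2S^2}=\frac1{1-2nv+v^2},\qquad S=S(v^2),\tag{13}
$$

where we used $1+2wS(w)^2=(1+w)S(w)$. This coefficient is $U_p(n)$, which is the dimension of the corresponding centraliser representation in the ${\rm O}(2n)$ loop model [2].

### 2.5. Periodic boundary conditions

Wrap the strip into a cylinder, with $L$ even. A simple curve that winds around the cylinder has total turning angle zero. So does a simple curve that crosses the cylinder and is vertical at both ends. Consequently (4) still holds, with weight $2n$ for non-contractible loops, and the weight of a through-line is independent of its direction.

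For $n\ge0$ this determines the leading eigenvalue of every sector. Words are now read cyclically, and we attach no phase to the winding of the through-lines.

Let $\iota$ send an unoriented basis state to the sum of its orientations in which the through-lines read $\mu$ cyclically, weighted as in (7). The gluing argument of section 2.2 gives $\Phi(\hat T)\iota=\iota\hat T$. The map $\iota$ is injective, and it sends strictly positive vectors to strictly positive vectors. For a non-negative matrix $R$, the spectral radius is $\lim_k\|R^kv\|^{1/k}$ for any strictly positive $v$. Hence $\hat T$ and $\Phi(\hat T)$ have the same spectral radius, and the leading eigenvalues satisfy

$$
\rho_j(\mu)=(1+nu^4)^{2L}\,\hat\rho_j\qquad\text{for every word }\mu\text{ of length }j\le L.\tag{14}
$$

For $j=0$ this argument distinguishes arcs passing on the two sides of the cylinder. Identifying them, as in [5], only merges basis states and does not change the growth rate of a positive vector.

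## 3. Continuum limit and critical points

### 3.1. The exact ${\rm O}(2n)$ point

We use the following Coulomb gas and Bethe ansatz results for the honeycomb model [9, 11–14]. Write $N=-2\cos\pi\hat g$, with $1\le\hat g\le2$. The dilute critical point is $\hat K_{\rm c}=(2+\sqrt{2-N})^{-1/2}$. On a strip, the central charge and the leading exponent in $\hat{\mathcal V}_j$ are

$$
\hat c=1-\frac{6(\hat g-1)^2}{\hat g},\qquad
\hat h_j=\frac{\hat g\,j^2}4+\frac{(\hat g-1)j}2.\tag{15}
$$

On a cylinder whose non-contractible loops have weight $2\cos\pi e_0$, the effective central charge and the watermelon exponents are

$$
\hat c_{\rm eff}=1-\frac{6e_0^2}{\hat g},\qquad
\hat x_j=\frac{\hat g\,j^2}8-\frac{e_0^2}{2\hat g}\quad(j\ge1).\tag{16}
$$

These statements refer to the regular honeycomb geometry, so the square lattice must be stretched horizontally by a factor $\sqrt3$.

Set $u=1$ and take $-1<n\le1$. Then all honeycomb loops have weight $2n$, and $e_0=\hat g-1$. By (5), the critical point on both lattices is

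$$
t_{\rm c}=\frac{1+n}{\sqrt{2+\sqrt{2-2n}}}.\tag{17}
$$

The central charge and the bulk exponents at this point are those proposed in [5], and the independence of the parity labels holds already at finite size.

On the strip, (12) shows that every sector with $j$ through-lines has leading exponent $\hat h_j$. This is the boundary conjecture of [5]. The same sector also contains the conformal towers of weight $\hat h_{j+2r}$, each $m_{j,r}$ times.

### 3.2. A line of universality classes

Now let $u$ vary, with $0<n<1$. Whenever $N\le2$, the critical point is

$$
t_{\rm c}(u)=\frac{(1+nu^z)\,u^{1-z/2}}{\sqrt{2+\sqrt{2-n(u^z+u^{-z})}}}.\tag{18}
$$

The exponents are given by (15) and (16), with $\cos\pi e_0=n$. As $u$ moves away from 1, $N$ covers the interval $[2n,2]$. Thus **every dilute ${\rm O}(N)$ class with $2n\le N\le2$ occurs at the same loop weight $n$**, with non-negative vertex weights and unbroken ${\rm U}(n)$ symmetry.

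Some of these conclusions can be reached without the Bethe ansatz. An oriented strand stays within one plaquette of its honeycomb image, so theorems about large honeycomb loops carry over directly.

First, for $1\le N\le2$ and $\hat K=\hat K_{\rm c}$, an annulus of aspect ratio 2 contains a surrounding loop with probability bounded below uniformly in its size [15]. The oriented model therefore has macroscopic loops on this part of (18). This includes the point (17) for all $\frac12\le n\le1$.

Second, at $N=1$ and $\hat K=1/\sqrt3$ the honeycomb loops are the domain walls of the critical triangular Ising model. A domain wall joining two boundary points of a simply connected domain converges to ${\rm SLE}_3$ [16]. For any $0<n\le\frac12$, choose

$$
u^z+u^{-z}=\frac1n,\qquad t=\frac{(1+nu^z)\,u^{1-z/2}}{\sqrt3}.\tag{19}
$$

The corresponding oriented strand then converges to ${\rm SLE}_3$. At $n=\frac12$ this is a rigorous instance of ${\rm O}(2n)$ criticality. For $n<\frac12$ the ${\rm O}(2n)$ class has SLE parameter $4/\hat g<3$, so the model lies in a different class.

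The ${\rm U}(n)$ symmetry alone therefore does not select ${\rm O}(2n)$. This is consistent with [5], because the uniform model has a further symmetry: translation by one edge exchanges black and white faces, and so reverses all loops. In our family, the two directions of a large loop are equally likely precisely when $u=1$.

### 3.3. Deformation of the ${\rm SU}(n+1)$ point

The ${\rm SU}(n+1)$ point also lies on a solvable line, which needs no closed bonds. We combine the colouring argument of [4] with turning weights.

Start from completely packed loops of weight $\tilde n$ on the square lattice, with weight 1 for both splittings of a vertex. Colour each loop either visible or transparent. Give an anticlockwise loop the respective weights $ne^{\alpha}$ and $e^{-\beta}$, and a clockwise loop the weights $ne^{-\alpha}$ and $e^{\beta}$. Both sums equal $\tilde n$ provided that

$$
\sinh\beta=n\sinh\alpha,\qquad \tilde n=n\cosh\alpha+\cosh\beta.\tag{20}
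$$

The numbers of left and right turns of a planar loop differ by $\pm4$. We may therefore replace the exponentials by a factor $e^{\pm\alpha/4}$ for each visible left or right turn, and $e^{\mp\beta/4}$ for each transparent one.

The transparent loops now have only local weights, and can be summed out. Their splitting is forced except at vertices with no visible strand, which receive the weight $2\cosh(\beta/2)$. Dividing by this factor gives (1) with

$$
K_{\rm L,R}=\frac{e^{\pm(\alpha-\beta)/4}}{2\cosh(\beta/2)},\qquad \tau_{\rm L,R}=1+e^{\pm\beta},\tag{21}
$$

and weight $e^{(\alpha+\beta)/4}$ for a visited boundary corner. At $\alpha=0$ we recover $(K,\tau)=(\frac12,2)$.

The completely packed model is the self-dual random-cluster model with cluster weight $\tilde n^2$. Its transition is continuous for $1\le\tilde n\le2$ and discontinuous for $\tilde n>2$ [17]. For fixed $0<n<1$, the line (21) realises every critical value $\tilde n\in[n+1,2]$ and then becomes first order.

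### 3.4. The uniform model at $n=1$

We return to the uniform weights. At $n=1$ and $2K^2\tau=1$, with $0<\tau\le2$, they give the six-vertex model with $\Delta=1-\tau=\cos\pi\bar g$ [5].

Two families of periodic exponents appear in [5], and earlier in the work of Ikhlef and Rajabpour [18]. A word of $j$ equal letters has $x_\mu=\bar gj^2/2$. For an alternating word of even length $j$, the value $x_\mu=j^2/8$ was conjectured from numerical data. No formula for the other words was found in [5].

The calculation below is not a lattice proof. It rests on two assumptions:

- **(i)** The strands become level lines of the Gaussian free field, in the sense of [19], at equally spaced heights. For a single strand this is the conjecture of [18].
- **(ii)** As in [20], the probability that no lines are contracted is governed by a positive eigenfunction of the Loewner generator that vanishes at contractions.

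Convergence of the height field itself has been proved for $-1\le\Delta\le-\frac12$ [21], and a related limit for Ashkin–Teller clusters is given in [22]. We have not deduced (i) from these results.

Normalise the field so that it jumps by 1 across a level line. A dislocation of strength $Q$ then has dimension $Q^2/8$. Write $\mu_i=\pm1$ for the two parities. A word creates a dislocation of $M=\sum_i\mu_i$ lattice steps, whose dimension is $\bar gM^2/2$. One lattice step is therefore

$$
\delta=2\sqrt{\bar g}.
$$

Read $\mu$ cyclically, and let $j_{\rm p}$ and $j_{\rm a}$ be the numbers of parallel and antiparallel neighbouring pairs. Antiparallel neighbours lie at the same height, so the field takes equal values on their facing sides. Parallel neighbours lie one step apart, so the facing values differ by $\delta-1$.

Map the half-infinite cylinder to the unit disc. The boundary values have a jump $q_i=\mu_i$ at the foot of each line. They also have a jump $\mu_i(\delta-1)$ at a marked point between each parallel pair $i,i+1$. Denote all these jumps by $q_a$ and their angles by $\theta_a$. Their sum is $Q=\delta M$. Set

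$$
Z_q=\prod_{a<b}\Big|\sin\frac{\theta_a-\theta_b}2\Big|^{q_aq_b/2}.
$$

Grow line $i$, taking minus the logarithm of the conformal radius as time. By (i) this is a radial ${\rm SLE}_4$ with force points [19, 23], whose generator is

$$
\mathcal G_i=2\partial_i^2+4(\partial_i\log Z_q)\,\partial_i+\sum_{a\ne i}c_a\partial_a,\qquad c_a=\cot\frac{\theta_a-\theta_i}2.
$$

In the following sums $a,b\neq i$. Using $q_i^2=1$ and $(c_a-c_b)\cot\frac{\theta_a-\theta_b}2=-(1+c_ac_b)$, we find

$$
\frac{2\partial_i^2Z_q}{Z_q}=\frac18\Big(\sum_a q_ac_a\Big)^2-\frac{q_i}4\sum_a q_a(1+c_a^2),
$$

$$
\sum_a\frac{c_a\partial_aZ_q}{Z_q}=\frac{q_i}4\sum_a q_ac_a^2-\frac14\sum_{a<b}q_aq_b(1+c_ac_b).
$$

Adding the two lines gives

$$
\Big[2\partial_i^2+\sum_a\Big(c_a\partial_a-\frac{q_a^2}8(1+c_a^2)\Big)\Big]Z_q=\frac{1-Q^2}8\,Z_q.\tag{22}
$$

The operator on the left depends only on the squares of the charges. It therefore has a second eigenfunction $Z_{q'}$, with $q'=1$ at every foot and $q'=\delta-1$ at every marked point. The total charge is now $Q'=j_{\rm a}+\delta j_{\rm p}$. The ratio $f=Z_{q'}/Z_q$ satisfies

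$$
\mathcal G_if=-\frac{Q'^2-Q^2}8\,f\qquad\text{for every line }i.\tag{23}
$$

The function $f$ is positive. It contains a factor only for those pairs of points in which exactly one charge has been reversed. It is thus regular when parallel lines touch, and it vanishes when two antiparallel neighbours are contracted.

By (ii), the probability that all lines come within distance $r$ of the origin decays as $r^{(Q'^2-Q^2)/8}$. Adding the dimension $Q^2/8$ of the dislocation gives

$$
\boxed{\;x_\mu=\frac18\Big(j_{\rm a}+2\sqrt{\bar g}\;j_{\rm p}\Big)^2\;}\tag{24}
$$

The regions between the lines contribute additively inside the square, as in the gluing of quantum wedges [24]. For the three words plotted without a formula in [5], we obtain

$$
x_{\rm eoo}=\tfrac12(1+\sqrt{\bar g})^2,\qquad
x_{\rm eoee}=\tfrac12(1+2\sqrt{\bar g})^2,\qquad
x_{\rm eoeoo}=\tfrac12(2+\sqrt{\bar g})^2.
$$

Formula (24) passes three checks:

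- For $j_{\rm a}=0$ and for $j_{\rm p}=0$ it gives the two families recalled above.
- At $\bar g=1$ it gives $\ell^2/8$ with $\ell=j_{\rm a}+2j_{\rm p}$. This is the rule of [5] at the ${\rm SU}(2)$ point, where one line is inserted between each parallel pair.
- At $\bar g=\frac14$ it gives the ${\rm O}(2)$ value $j^2/8$ for every word. This agrees with (14): at $n=1$ the open vertices of the point (17) have six-vertex weights $(a,b,c)=(1,\sqrt2,1)$, so that $\Delta=1/\sqrt2=\cos\frac\pi4$.

In [18] the value $\bar gM^2/2$ was assigned to every sector with $M\ne0$. That is the dislocation term alone. For mixed words, (23) supplies the additional cost of forbidding contractions.

## 4. Conclusion

With the weights (2), the dilute oriented loop model is exactly the honeycomb ${\rm O}(N)$ model with $N=n(u^z+u^{-z})$. At $u=1$ this gives an exact realisation of the ${\rm O}(2n)$ behaviour proposed in [5], with an explicit critical point and a complete decomposition of the open transfer matrix. For $u\ne1$ it gives a continuum of other universality classes at the same $n$.

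Two questions about the uniform square-lattice model remain open. Identifying its critical line with the point (17) at generic $n$ still requires the hypothesis of universality. At $n=1$, a proof of (24) would require establishing assumptions (i) and (ii), together with the estimates needed to transfer continuum exponents to the lattice.
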